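\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal M}}
\def\U{{\mathcal U}}
\def\E{{\mathcal E}}
\def\D{{\mathcal D}}
\def\V{{\mathcal V}}
\def\NC{{\mathcal N}}
\def\Tr{{\rm Tr}}
\def\Leb{{\rm Leb}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Existence of equilibrium states is not Borel]
{Equilibrium states for interval maps:\\ existence and uniqueness are not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $f_a$ be the logistic family, or any full family of S-unimodal maps.
We prove that for every $t\ge1$ the set of parameters at which the potential
$-t\log|Df_a|$ has an equilibrium state is not Borel. Uniqueness at $t=1$ is
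not Borel either, even if the derivatives along the critical orbit must exceed
any given subexponential sequence. For non-Collet-Eckmann maps with only
repelling cycles, we also give a necessary and sufficient condition for
existence, of the lowest possible complexity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a dynamical system $f$ and a potential $\phi$, the first task of
thermodynamic formalism is to decide whether the \emph{pressure}
\[
P(\phi):=\sup\Big\{h_\mu(f)+\int\phi\,d\mu\ :\ \mu\in\M(f),\
-\int\phi\,d\mu<\infty\Big\}
\]
is attained, and by how many measures. Here $\M(f)$ is the set of invariant
Borel probability measures. Those which attain the supremum are the
\emph{equilibrium states}.

We study this question for $\phi_t:=-t\log|Df|$ and for the class $\U$ of
\emph{S-unimodal} maps of $I=[0,1]$. These are the $C^3$ maps $f:I\to I$ with
$f(0)=f(1)=0$, $Df(0)>1$, a single critical point $c$, and negative Schwarzian
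derivative away from $c$. We require $c$ to be non-flat: near $c$ we have
$f=\psi(-|g|^\ell)$, where $\psi$ and $g$ are $C^3$ local diffeomorphisms,
$g(c)=0$ and $2\le\ell<\infty$. Write $c_n=f^n(c)$. The \emph{core} of $f$ is
$[c_2,c_1]$, and $\lambda(\mu):=\int\log|Df|\,d\mu$ is the Lyapunov exponent of
$\mu$. The model case is the logistic family $f_a(x)=ax(1-x)$, $a\in[2,4]$.

Bruin and Keller \cite{BK} treated $t$ near $1$ for \emph{Collet-Eckmann} maps,
i.e., when $|Df^n(c_1)|$ grows exponentially. Bruin and Todd \cite{BT} showed
that for transitive maps a polynomial growth rate gives a unique equilibrium
state for $t<1$ close to $1$. At $t=1$ their equilibrium state is the absolutely
continuous invariant probability measure (acip), and they point out that there
can be others. Iommi and Todd \cite{IT}, and Przytycki and Rivera-Letelier
\cite{PR}, removed the growth assumption. They obtained existence and uniqueness
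up to the \emph{freezing point}, beyond which the pressure is linear in $t$.
For a mixing logistic map which is not Collet-Eckmann, this phase transition
takes place at $t=1$.

For such maps and $t\ge1$, what is known consists mainly of examples. There are
logistic maps with no equilibrium state, and others with several
\cite{BK,Br}. Cortez and Rivera-Letelier \cite{CR1,CR2} realised every
metrisable Choquet simplex by equilibrium states on a minimal post-critical set.
One would like a condition, on the critical orbit say, which tells these cases
apart.

In this paper we show that no condition of the usual kind can do so. Growth,
summability and recurrence conditions, bounds on multipliers, and the existence
of an acip are all expressed through countably many limits and quantifiers over
integers. Hence they define Borel sets of parameters. The existence of an
equilibrium state does not.

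A \emph{full family} is a $C^1$-continuous family $(f_a)_{a\in J}$ in $\U$,
with $J$ a compact interval, which realises every strictly maximal kneading
sequence, see Section~\ref{sec:prel}. The logistic family is full. Put
\begin{align*}
\E_t&:=\{a\in J: (I,f_a,\phi_t)\text{ has an equilibrium state}\},\\
\NC&:=\{a\in J:\text{all cycles of $f_a$ are repelling, and the infimum of
their exponents is $0$}\}.
\end{align*}
Throughout, \emph{repelling} means that the multiplier has modulus greater than
$1$. The set $\NC$ is Borel. By \cite{NS} it consists of the non-Collet-Eckmann
maps with only repelling cycles.

\begin{theorem}\label{thm:exist}
Let $(f_a)$ be a full family and let $t\ge1$. Then the following hold:
\begin{itemize}
\item $\E_t\cap\NC$ is complete analytic, so $\E_t$ is not Borel;
\item for each $n\ge0$, the set of parameters at which $\phi_t$ has exactly $n$
ergodic equilibrium states is not Borel.
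\end{itemize}
\end{theorem}

For $t=1$ this says that having a measure which satisfies Pesin's formula
$h_\mu(f)=\lambda(\mu)$ is not a Borel property. For $t>1$ it says the same
about having a measure which minimises the Lyapunov exponent.

A growth condition as in \cite{BT} does not help, however close it is to the
Collet-Eckmann condition. Take any positive sequence $\omega$ with
\begin{equation}\label{eq:omega}
\omega_n\to\infty\quad\text{and}\quad \tfrac1n\log\omega_n\to0 .
\end{equation}
Let $\NC_\omega$ be the Borel set of $a\in\NC$ for which $f_a$ is topologically
mixing on its core and
\begin{equation}\label{eq:growth}
|Df_a^n(c_1)|\ge\omega_n\quad\text{for all sufficiently large }n.
\end{equation}
These maps have an acip by \cite{BRSS}, and it is an equilibrium state for
$\phi_1$.

\begin{theorem}\label{thm:unique}
Let $(f_a)$ be a full family and let $\omega$ satisfy \eqref{eq:omega}. Then:
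\begin{itemize}
\item the set of $a\in\NC_\omega$ for which the acip is the only equilibrium
state of $\phi_1$ is complete coanalytic;
\item for every $t>1$, the set $\E_t\cap\NC_\omega$ is complete analytic.
\end{itemize}
In particular, neither set is Borel.
\end{theorem}

Both the range of $t$ and the range of growth rates are sharp, see
Section~\ref{sec:hypo}.

{\bf Trees and indifferent measures.}
Following \cite{CR1}, call an ergodic measure \emph{indifferent} if its exponent
is zero. Let $\M_0(f)$ be the set of these measures, with the weak topology. For
$a\in\NC$ and $t\ge1$ they are precisely the ergodic equilibrium states, apart
from a possible acip at $t=1$.

Let $\Tr$ be the space of trees on $\N$, and let $[T]$ be the set of infinite
branches of $T\in\Tr$. The theorems above come from the fact that any tree can
be written into a unimodal map.

\begin{theorem}\label{thm:tree}
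Let $(f_a)$ be a full family and let $\omega$ satisfy \eqref{eq:omega}. There
are Borel maps $a,a':\Tr\to\NC$ such that for every $T\in\Tr$:
\begin{itemize}
\item $\M_0(f_{a(T)})$ and $\M_0(f_{a'(T)})$ are homeomorphic to $[T]$;
\item $f_{a(T)}$ is topologically mixing on its core and has no acip;
\item $a'(T)\in\NC_\omega$.
\end{itemize}
For the logistic family, $a$ and $a'$ are continuous.
\end{theorem}

The mechanism is easiest to see for $a'$. Each vertex of the tree gives a cycle
which shadows the cycle of its parent for nearly all of its period. It also
passes once so close to $c$ that its exponent is roughly that of the parent
divided by $\ell$. Along an infinite branch the cycles converge to an
indifferent measure. Along an infinite set of siblings they converge back to the
parent, and nothing new appears. The main work is to exclude all other
indifferent measures.

In the opposite direction, every map determines a tree. Let $K=K_0K_1\dots$ be
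the kneading sequence, and write $K_{[i,j)}=K_i\dots K_{j-1}$. Say that a
position $p\ge0$ is \emph{$(m,n)$-covered} if
\[
K_{[p-j,\,p+m)}=K_{[0,\,j+m)}\quad\text{for some }0\le j\le\min\{n,p\}.
\]
Let $T_K$ be the tree of all $(n_1,\dots,n_r)$ for which there is $N\ge r$ such
that, for each $1\le m\le r$, at least half of the positions $p<N$ are
$(m,n_m)$-covered.

\begin{theorem}\label{thm:crit}
Suppose that all cycles of $f\in\U$ are repelling, and let $K$ be its kneading
sequence. Then $\M_0(f)\ne\emptyset$ if and only if $T_K$ has an infinite
branch.
\end{theorem}

So on $\NC$, an equilibrium state exists for $t>1$ exactly when $T_K$ has an
infinite branch. For $t=1$ it exists exactly when this holds or there is an acip.
By Theorem~\ref{thm:exist}, the quantifier over branches cannot be eliminated.

Our construction is effective. Rojas and Yampolsky \cite{RY} found a computable
logistic parameter whose physical measure encodes the halting problem.
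Equilibrium states reach through the whole hyperarithmetic hierarchy.

\begin{corollary}\label{cor:comp}
Consider the logistic family and $t>1$. For every hyperarithmetic set
$Z\subset\N$ there is a computable parameter at which $\phi_t$ has a unique
equilibrium state, and this measure computes $Z$. There is also a computable
parameter at which ergodic equilibrium states exist, but none of them is
hyperarithmetic.
\end{corollary}

Several of the ideas we use are due to others. Hofbauer and Keller \cite{HK}
prescribed invariant measures through the kneading sequence.
Proposition~\ref{prop:zero} below is a form of the description of indifferent
measures in \cite{HK,BK}. Destroying the acip by staying near non-repelling
cycles follows \cite{Jo,HK}. Encoding trees in hierarchies of words is familiar
from anti-classification theorems such as \cite{FRW}. Those theorems, like the
one in \cite{BF}, concern infinite-dimensional spaces of systems, whereas here
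the systems are fixed in advance and depend on one real parameter. The closest
results on the interval are \cite{BK,CR1,CR2}. In \cite{CR1,CR2} every invariant
measure on the post-critical set has zero exponent, so equilibrium states always
exist there.

Section~\ref{sec:prel} lists the results we quote. In Section~\ref{sec:zero} we
describe indifferent measures symbolically and prove Theorem~\ref{thm:crit}.
Section~\ref{sec:key} builds a kneading sequence from a tree and finds all its
indifferent measures. Section~\ref{sec:metric} shows how to obtain either
\eqref{eq:growth} or the absence of an acip. The proofs are completed in
Section~\ref{sec:proofs}, and Section~\ref{sec:hypo} examines the hypotheses.
One derivative estimate is left to the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Measures and Pressure}

Suppose that all cycles of $f\in\U$ are repelling. We use the following results.
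\begin{itemize}
\item[(M1)] Every $\mu\in\M(f)$ has $\lambda(\mu)\ge0$, see \cite{Pr}. Hence
$\log|Df|$ is integrable, and $h_\mu(f)\le\lambda(\mu)$ by Ruelle's inequality.
\item[(M2)] Let $\mu$ be ergodic with $\lambda(\mu)>0$. Then
$h_\mu(f)=\lambda(\mu)$ if and only if $\mu$ is an acip. Moreover, for almost
every backward orbit $(y_{-n})_{n\ge0}$ there is $r>0$ such that each $f^n$ maps
a neighbourhood of $y_{-n}$ diffeomorphically onto $B(y_0,r)$. See \cite{Le,Do}.
\item[(M3)] There is at most one acip, and it is ergodic with positive exponent.
It exists if and only if $\limsup_n\frac1n\log|Df^n(x)|>0$ on a set of positive
Lebesgue measure. See \cite{BL,Ke}.
\item[(M4)] There is an acip if $|Df^n(c_1)|\to\infty$, see \cite{BRSS}. By
\cite{NS}, this holds whenever the exponents of the cycles are bounded away from
$0$.
\end{itemize}

\begin{lemma}\label{lem:eq}
Let $a\in\NC$. For $t>1$, the set of ergodic equilibrium states of $\phi_t$ is
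$\M_0(f_a)$. For $t=1$ it is $\M_0(f_a)$ together with the acip, if there is
one. Every equilibrium state is an average of ergodic ones.
\end{lemma}

\begin{proof}
By (M1), $h_\mu(f_a)-t\lambda(\mu)\le(1-t)\lambda(\mu)\le0$. The cycles then
show that $P(\phi_t)=0$. So $\mu$ is an equilibrium state if and only if
$h_\mu(f_a)=t\lambda(\mu)$. Now apply (M1)--(M3) and the ergodic decomposition.
\end{proof}

\subsection{Kneading Sequences}

A point whose orbit avoids $c$ has an itinerary in $\{L,R\}^\N$, where $L$
stands for $[0,c)$ and $R$ for $(c,1]$. The \emph{cylinder} of a finite word is
the interval of points whose first symbols spell that word. If $c$ is not
periodic, the \emph{kneading sequence} $K(f)$ is the itinerary of $c_1$.

Sequences are compared at their first difference. There $L\prec R$ if the common
prefix contains an even number of $R$s, and $R\prec L$ otherwise. With $\sigma$
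denoting the shift, $K$ is \emph{strictly maximal} if $\sigma^nK\prec K$ for all
$n\ge1$. For the next facts see \cite{CE,MT,MS}.
\begin{itemize}
\item[(K1)] A map $f\in\U$ has a non-repelling cycle if and only if $c$ or
$K(f)$ is periodic. That cycle then attracts Lebesgue almost every point.
Otherwise, the maximal length of the cylinders of words of length $n$ tends to
$0$. If moreover $f$ is not renormalisable, it is topologically mixing on its
core.
\item[(K2)] Every itinerary $s$ satisfies $\sigma^ns\preceq K(f)$ for $n\ge1$.
If $K(f)$ is not periodic and $\sigma^ns\prec K(f)$ for all $n\ge1$, then $s$ is
the itinerary of exactly one point.
\item[(K3)] In the logistic family the kneading sequence is monotone in $a$.
Every strictly maximal sequence occurs, and by \cite{GS,Ly} it occurs for only
one parameter.
\end{itemize}

Suppose that $K=K(f)$ is not periodic, and let
\[
\Sigma:=\{x\in\{L,R\}^\Z: x_{[n,\infty)}\preceq K\text{ for all }n\in\Z\}.
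\]
The sets $\{x_{[n,\infty)}=K\}$ are pairwise disjoint, so they are null for
every shift-invariant probability measure. Likewise $c$ is null for every
$\mu\in\M(f)$. By (K1) and (K2), taking itineraries therefore gives an affine
homeomorphism between $\M(f)$ and the invariant measures on $\Sigma$. We
identify the two spaces. Almost every $x\in\Sigma$ is the itinerary of a unique
two-sided orbit $(y_n)_{n\in\Z}$.

For a finite word $w$, let $F(w)$ be the vector whose entry at the nonempty word
$u$ counts the occurrences of $u$ in $w$. We view an invariant measure $\nu$ as
the vector $(\nu[u])_u$, and we use the norm $\|\xi\|=\sum_u2^{-|u|}|\xi_u|$.
On measures this norm gives the weak topology, and $\|\nu\|=1$. At most $n-1$
words of length $n$ straddle a given cut, so
\begin{equation}\label{eq:count}
\|F(w)\|\le|w|,\qquad \|F(vw)-F(v)-F(w)\|\le1,\qquad
\big\|F(w^i)-i|w|\nu_w\big\|\le1 .
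\end{equation}
Here $\nu_w$ is the invariant measure on the periodic sequence $w^\infty$.

Let $\V(K)$ be the set of accumulation points of $\frac1nF(K_{[0,n)})$. Its
elements are invariant measures on $\Sigma$.

\subsection{Trees}

A \emph{tree} is a nonempty set of finite sequences in $\N=\{0,1,\dots\}$ which
is closed under taking initial segments. In the product topology, $\Tr$ is
compact and metrisable. The set $[T]\subset\N^\N$ consists of the sequences with
all their initial segments in $T$.

An analytic subset $A$ of a Polish space is \emph{complete analytic} if every
analytic set is the preimage of $A$ under some Borel map. The complement of $A$
is then \emph{complete coanalytic}, and neither set is Borel. The set
$\{T\in\Tr:[T]\ne\emptyset\}$ is complete analytic. See
\cite[Sections 26 and 27]{Kec}.

\section{Finding Indifferent Measures}\label{sec:zero}

In this section all cycles of $f\in\U$ are repelling, and $K=K(f)$. Define the
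clopen sets
\[
G_{m,n}:=\{x\in\{L,R\}^\Z: x_{[-j,m)}=K_{[0,j+m)}\text{ for some }0\le j\le n\}.
\]
The sets $G_m:=\bigcup_nG_{m,n}$ decrease with $m$. Let $G:=\bigcap_mG_m$.

\begin{proposition}\label{prop:zero}
Let $\nu$ be ergodic. If $\nu(G)>0$, then $\nu$ is indifferent. If $\nu$ is
indifferent, then it is non-atomic, $\nu(G)=1$ and $\nu\in\V(K)$.
\end{proposition}

\begin{proof}
Suppose that $\nu(G)>0$ and $\lambda(\nu)>0$. Take $x\in G$ whose orbit $(y_n)$
satisfies (M2) with radius $r$. Choose $m$ so that all cylinders of words of
length $m$ are shorter than $r$, and then $j$ with $x_{[-j,m)}=K_{[0,j+m)}$.
Then $c_{j+1}\in B(y_0,r)$.

Let $Z$ be the neighbourhood of $y_{-j-1}$ which $f^{j+1}$ maps
diffeomorphically onto $B(y_0,r)$. Let $w\in Z$ be the preimage of $c_{j+1}$.
The points $f(w)$ and $c_1$ have the same first $j$ symbols and the same image
under $f^j$. So $f(w)=c_1$, i.e., $w=c$. This is impossible, since
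$f^{j+1}|_Z$ is a diffeomorphism. By (M1), the first assertion follows.

Now let $\lambda(\nu)=0$. All cycles are repelling, so $\nu$ is non-atomic. Put
\[
G^-:=\{x: x_{[-j,0)}=K_{[0,j)}\text{ for infinitely many }j\}.
\]
If $x\in G^-$ then $\sigma^{-1}x\in G^-$, so $\nu(G^-)$ is $0$ or $1$. Suppose
that it is $0$.

Let $Z_n$ be the cylinder of $x_{[-n,0)}$. An endpoint of $Z_n$ is $0$, $1$, or
a point mapped to $c$ by $f^i$ for some $i<n$. Hence an endpoint of $f^n(Z_n)$
is either $0$ or a point $c_{j+1}$ with $x_{[-j,0)}=K_{[0,j)}$. For almost every
$x$ there are only finitely many such points, and $y_0$ is not among them. So
for some $r>0$ the set
\[
A:=\{x: f^n(Z_n)\supset(y_0-r,y_0+r)\text{ for all }n\ge1\}
\]
has positive measure. By the Koebe Lemma and (K1), there is $N$ such that
\[
|Df^n(y_{-n})|\ge \frac{r}{C|Z_n|}\ge2\qquad\text{for all $x\in A$ and $n\ge N$.}
\]
A typical orbit visits $A$ at times $n_1<n_2<\cdots$ with $n_{i+1}-n_i\ge N$ and
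$n_i=O(i)$. The derivative at least doubles between consecutive times $n_i$.
This gives $\lambda(\nu)>0$, a contradiction.

Thus $\nu(G^-)=1$. Since $\sigma^mx\in G^-$ implies $x\in G_m$, we obtain
$\nu(G)=1$. Finally, for typical $x\in G^-$ the Ergodic Theorem gives
$\frac1jF(x_{[-j,0)})\to\nu$. Infinitely many of these words are prefixes of
$K$, so $\nu\in\V(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
If $\frac1NF(K_{[0,N)})\to\nu$ along a subsequence, then along the same
subsequence the proportion of $(m,n)$-covered positions $p<N$ tends to
$\nu(G_{m,n})$.

Let $\nu$ be indifferent. By Proposition~\ref{prop:zero} we can choose $n_m$
with $\nu(G_{m,n_m})>\frac12$ for each $m$. As $\nu\in\V(K)$, the sequence
$(n_1,n_2,\dots)$ is a branch of $T_K$.

Conversely, let $(n_1,n_2,\dots)$ be a branch. Let $N_r\ge r$ witness that
$(n_1,\dots,n_r)\in T_K$, and let $\nu$ be an accumulation point of
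$\frac1{N_r}F(K_{[0,N_r)})$. Then $\nu(G_m)\ge\frac12$ for all $m$, so
$\nu(G)\ge\frac12$. Some ergodic component of $\nu$ gives positive mass to $G$,
and it is indifferent by Proposition~\ref{prop:zero}.
\end{proof}

\section{A Key Construction for Existence and Uniqueness}\label{sec:key}

We build kneading sequences from the three \emph{blocks}
\[
B_0=RR,\qquad B_1=RLR,\qquad B_2=RLLR .
\]
Each block contains two $R$s. So concatenations of blocks are ordered by $\prec$
in the same way as their sequences of indices are ordered lexicographically. In
such a concatenation, $RLL$ occurs only at the start of a block $B_2$.

Fix integers $0\le q(k)<k$, $M_k\ge0$ and $N_k\ge1$ for $k\ge1$. We think of
$q(k)$ as the parent of $k$, and write $j\trianglelefteq k$ if $j=q^i(k)$ for
some $i\ge0$. A \emph{branch} of $q$ is a set $b=\{0=k_0<k_1<\cdots\}$ with
$q(k_{i+1})=k_i$ for all $i$. Branches are topologised as sequences in $\N^\N$.
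Define
\begin{equation}\label{eq:words}
A_0=B_2,\qquad U_k=A_kB_1,\qquad V_k=A_kB_0,\qquad
A_k=U_{k-1}^{\,1+M_k}\,V_{q(k)}^{\,N_k}.
\end{equation}
Each $U_k$ is a prefix of the next, so the limit $K:=\lim U_k$ exists. It begins
with $RLLRRLR$. The word $V_k$ agrees with $K$ in all letters but its last. We
always take $N_k$ so large that
\begin{equation}\label{eq:size}
(1+M_k)|U_{k-1}|+2\le\eps_k|V_k|,\qquad\text{where }\eps_k:=2^{-k-3}.
\end{equation}

Call a finite concatenation of blocks \emph{low} if one of its blocks differs
from the corresponding block of $K$, and the first such block has the smaller
index. A \emph{block suffix} is a nonempty suffix starting at the beginning of a
block.

\begin{lemma}\label{lem:low}
All proper block suffixes of $U_k$, and all block suffixes of $V_k$, are low.
The sequence $K$ is strictly maximal, and $V_k^\infty\in\Sigma$. If $f\in\U$ has
$K(f)=K$, then all cycles of $f$ are repelling and $f$ is topologically mixing
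on its core.
\end{lemma}

\begin{proof}
The words $B_0$, $B_1$ and $V_k$ are low, which settles $k=0$. For $k\ge1$, a
proper block suffix of $U_k$ or $V_k$ begins with one of the following:
\begin{itemize}
\item the final block $B_0$ or $B_1$;
\item a proper block suffix of $U_{k-1}$, or a block suffix of $V_{q(k)}$;
\item $U_{k-1}^iV_{q(k)}$ with $1\le i\le M_k$.
\end{itemize}
Words of the second kind are low by induction. Those of the third kind are low
because $K$ begins with $U_{k-1}^iU_{q(k)}$. This proves the first assertion.

A shift of $K$ by $n\ge1$, or any shift of $V_k^\infty$, either begins with a
low word or does not begin with $RLL$. In both cases it is $\prec K$.

By (K1) it remains to exclude renormalisation. A renormalisation of period $p$
forces $K_{j+p}=K_j$ whenever $j\not\equiv-1\pmod p$. The prefix $RLLRR$ rules
out $p=2$ and $p=3$. If $p\ge4$, then $RLL$ occurs at every multiple of $p$, so
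a block starts there. Then $K_{ip-1}=R$ for all $i\ge1$. Hence $K$ is periodic,
a contradiction.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $f\in\U$ has $K(f)=K$, and let $\nu_k:=\nu_{V_k}$. For every branch
$b$ of $q$ the limit $\nu_b:=\lim_{k\in b}\nu_k$ exists. The map
$b\mapsto\nu_b$ is a homeomorphism from the set of branches onto $\M_0(f)$.
\end{proposition}

\begin{proof}
By \eqref{eq:count} and \eqref{eq:size},
$|V_k|\,\|\nu_k-\nu_{q(k)}\|\le4+2\eps_k|V_k|\le3\eps_k|V_k|$. Therefore
\begin{equation}\label{eq:cauchy}
\|\nu_k-\nu_{q(k)}\|\le2^{-k},\qquad\text{and}\qquad
\|\nu_k-\nu_j\|\le2^{-j}\ \text{ if }j\trianglelefteq k .
\end{equation}
So $\nu_b$ exists and depends continuously on $b$.

\begin{claim}\label{cl:closure}
Every point in the closure of $\{\nu_k\}_k$ is some $\nu_k$ or some $\nu_b$.
\end{claim}

\begin{proof}
Let $\nu_{l_n}\to\nu$, with the $l_n$ distinct. Call $k$ \emph{heavy} if
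$k\trianglelefteq l_n$ for infinitely many $n$. The root $0$ is heavy. If every
heavy vertex has a heavy child, there is a branch $b$ of heavy vertices. Then
$\|\nu-\nu_k\|\le2^{-k}$ for all $k\in b$, so $\nu=\nu_b$.

Otherwise some heavy $k$ has no heavy child. Along a subsequence we then have
$k_n\trianglelefteq l_n$, where $q(k_n)=k$ and $k_n\to\infty$. By
\eqref{eq:cauchy}, $\|\nu_{l_n}-\nu_k\|\le2^{1-k_n}$. Hence $\nu=\nu_k$.
\end{proof}

\begin{claim}\label{cl:hull}
$\V(K)$ lies in the closed convex hull $\D$ of $\{\nu_k\}_k$.
\end{claim}

\begin{proof}
Let $d(w)$ be the distance from $F(w)$ to $|w|\D$. By \eqref{eq:count} and
convexity,
\[
d(w)\le2|w|,\qquad d(vw)\le d(v)+d(w)+1,\qquad d(V_k^i)\le1 .
\]
Also $d(U_k)\le9$, since $U_k$ and $V_k$ differ only in their last block.

A prefix $w$ of $K$ with $|U_{k-1}|\le|w|<|U_k|$ has the form
$U_{k-1}^iV_{q(k)}^{i'}w'$. Here $i\ge1$, $i'\ge0$, and $w'$ is a proper prefix
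of $U_{k-1}$, $V_{q(k)}$ or $B_1$. In each case $w'$ is a prefix of $K$ shorter
than $U_{k-1}$, so $|w'|\le|w|/2$. Moreover,
\[
d(w)\le\frac{10|w|}{|U_{k-1}|}+2+d(w').
\]
Hence the finite number $\delta:=\limsup_n\frac1nd(K_{[0,n)})$ satisfies
$\delta\le\delta/2$, and so $\delta=0$.
\end{proof}

Let $\nu$ be indifferent. By Proposition~\ref{prop:zero} and
Claim~\ref{cl:hull}, it lies in the compact convex set $\D$. Being ergodic, it
is an extreme point of $\D$. By Milman's theorem it lies in the closure of
$\{\nu_k\}_k$. Since it is non-atomic, Claim~\ref{cl:closure} shows that
$\nu=\nu_b$ for some branch $b$.

To tell the branches apart, let $O_j$ be the clopen set of sequences in which
position $0$ belongs to an occurrence of $V_j$.

\begin{claim}\label{cl:sep}
Distinct occurrences of $V_j$ in $V_k^\infty$ are disjoint. We have
$\nu_k(O_j)\ge1-\eps_j$ if $j\trianglelefteq k$, and $\nu_k(O_j)\le\frac14$
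otherwise.
\end{claim}

\begin{proof}
An occurrence of $V_j$ in a concatenation of blocks starts at the beginning of a
block, and it ends at the first disagreement with $K$. Block suffixes of $V_l$
are low. Hence an occurrence of $V_j$ which starts inside an occurrence of $V_l$
also ends inside it. With $l=j$ this gives disjointness. With $l=k$ it shows that
$\nu_k(O_j)$ is the proportion of the word $V_k$ covered by occurrences of
$V_j$. This proportion is $0$ for $k<j$ and $1$ for $k=j$.

Let $k>j$. The $N_k$ copies of $V_{q(k)}$ fill a proportion at least $1-\eps_k$
of $V_k$, and an occurrence of $V_j$ starting in one of them stays in it. The
occurrences starting in $U_{k-1}^{1+M_k}$ cover at most
$(1+M_k)|U_{k-1}|+|V_j|\le2\eps_k|V_k|$ letters. Therefore
\[
-\eps_k\le\nu_k(O_j)-\nu_{q(k)}(O_j)\le2\eps_k .
\]
Apply this to $k,q(k),q^2(k),\dots$ until a vertex $\le j$ is reached. That
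vertex equals $j$ exactly when $j\trianglelefteq k$. The claim follows since
$\sum_{i>j}\eps_i=\eps_j\le\frac18$.
\end{proof}

Passing to the limit along a branch gives
\begin{equation}\label{eq:read}
\nu_b(O_j)\ge1-\eps_j\ \text{ if }j\in b,\qquad
\nu_b(O_j)\le\tfrac14\ \text{ if }j\notin b .
\end{equation}
So $b\mapsto\nu_b$ is injective, with continuous inverse.

It remains to show that each $\nu_b$ is indifferent. If position $0$ lies in an
occurrence of $V_j$, but not among its last $m$ letters, then the sequence
belongs to $G_{m,|V_j|}$. By Claim~\ref{cl:sep},
\[
\nu_k(G_{m,|V_j|})\ge1-\eps_j-m/|V_j|\qquad\text{for }j\trianglelefteq k .
\]
The same bound holds for $\nu_b$ when $j\in b$. Hence $\nu_b(G)=1$.

By Proposition~\ref{prop:zero}, almost every ergodic component of $\nu_b$ is
indifferent, so it equals $\nu_{b'}$ for some branch $b'$. Since
$\sum_{j\in b}(1-\nu_b(O_j))<\infty$, almost every component also satisfies
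$\nu_{b'}(O_j)\to1$ as $j\to\infty$ in $b$. By \eqref{eq:read} this forces
$b'=b$. Thus $\nu_b$ is itself ergodic and indifferent.
\end{proof}

\section{Absence of Acips and Growth of Derivatives}\label{sec:metric}

Proposition~\ref{prop:key} holds for every choice of the $M_k$. We now use this
freedom in two opposite ways. Taking $M_k$ large destroys the acip.

\begin{lemma}\label{lem:noacip}
Let $(f_a)_{a\in J}$ be a full family, $U$ a finite word and $k\ge1$. There is
$M=M(U,k)$ such that whenever $K(f_a)$ begins with $U^{1+M}$,
\begin{equation}\label{eq:slow}
\Leb\{x:|Df_a^n(x)|<e^{n/k}\}>1-1/k\quad\text{for some }n\ge k .
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:slow} is open in $a$. By (K1), it holds if $f_a$ has a
non-repelling cycle. Suppose that it fails at parameters $a_M$ whose kneading
sequences begin with $U^{1+M}$, where $M\to\infty$. Then it fails at an
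accumulation point $a$ of the $a_M$, so all cycles of $f_a$ are repelling. In
particular the critical point of $f_a$ is not periodic, and the kneading
sequence is continuous at $a$. Hence $K(f_a)=U^\infty$, contradicting (K1).
\end{proof}

Taking $M_k=0$ gives almost exponential growth.

\begin{proposition}\label{prop:growth}
Let $\omega$ satisfy \eqref{eq:omega}. Take $M_k=0$, and take $N_k$ so large
that both \eqref{eq:size} and
\begin{equation}\label{eq:fast}
\log\omega_n\le n/k!\quad\text{for all }n\ge|A_k|-1
\end{equation}
hold for each $k\ge1$. Suppose that $q$ has vertices at arbitrarily large
distance from the root. Then every $f\in\U$ with $K(f)=K$ satisfies
\eqref{eq:growth} and has cycles with arbitrarily small exponents.
\end{proposition}

The proof uses an inducing scheme which carries the critical orbit. Since
$M_k=0$, we can write
\[
K=B_2W_1W_2\cdots,
\]
where the list $W_1,W_2,\dots$ consists of $B_1$, then $N_1$ copies of
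$V_{q(1)}$, then $B_1$, then $N_2$ copies of $V_{q(2)}$, and so on. Define $r_k$
by $A_k=B_2W_1\cdots W_{r_k}$, and put
\[
\tau_r:=3+|W_1|+\dots+|W_r|,\qquad \xi_r:=f^{\tau_r}(c_1).
\]
Then $|V_k|=\tau_{r_k}+3$, and $W_{r+1}=V_k$ implies $r>r_k$. In particular
$\tau_{r+1}\le2\tau_r$.

Let $f_L^{-1}$ and $f_R^{-1}$ be the two inverse branches of $f$. Set
\[
c^*:=f_R^{-1}(c),\qquad z:=f_L^{-1}(c^*),\qquad X:=[c,c^*],\qquad Y:=(z,c_1).
\]
Then $X$ is compactly contained in $Y$, and the interior of $X$ is the cylinder
of $RR$. So all $\xi_r$ lie in $X$.

For $W\in\{B_0,B_1,V_0,V_1,\dots\}$, let $W^\flat$ be obtained from $W$ by
moving its last letter $R$ to the front. Let $h_W$ be the inverse branch of
$f^{|W|}$ along the word $W^\flat$. The next lemma is proved in the appendix.
Its constants depend on $f$ only.

\begin{lemma}\label{lem:branch}
Each $h_W$ maps $Y$ diffeomorphically into the interior of $X$. For $y\in X$,
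let $e(W,y)$ be minus the logarithm of the derivative of $h_W$ at $y$, measured
in the hyperbolic metric of $Y$. Put $S_r:=\sum_{i=1}^re(W_i,\xi_i)$ and
$\Lambda_k:=S_{r_k}$. There are $\kappa,C>0$ such that:
\begin{itemize}
\item[(a)] $\kappa\le e(W,y)\le C|W|$;
\item[(b)] $|e(V_k,y)-\Lambda_k/\ell|\le C$;
\item[(c)] $\log|Df^n(c_1)|\ge S_r/\ell-C$ for $\tau_r\le n<\tau_{r+1}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
By (a) and (b), there is $\gamma\in(0,1)$ with $e(B_1,y)\ge3\gamma$ and
$e(V_k,y)\ge\gamma(\Lambda_k+6)$ for all $k$ and all $y\in X$. We show by
induction that
\[
e(V_k,y)\ge\gamma^{k+1}|V_k| .
\]
Each $W_i$ with $i\le r_k$ is $B_1$ or some $V_j$ with $j<k$. The inductive
hypothesis therefore gives $\Lambda_k\ge\gamma^k(|V_k|-6)$, and this inequality
is trivial for $k=0$. The bound follows.

Consequently $S_r\ge\gamma^{k+1}(\tau_r-3)$ for $r\le r_{k+1}$. Let
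$\tau_{r_k}\le n<\tau_{r_{k+1}}$ with $k$ large. Using (c),
$\tau_{r+1}\le2\tau_r$ and \eqref{eq:fast}, we get
\[
\log|Df^n(c_1)|\ge\frac{\gamma^{k+1}n}{2\ell}-C'\ge\frac{2n}{k!}-C'
\ge2\log\omega_n-C'.
\]
Since $\omega_n\to\infty$, this proves \eqref{eq:growth}.

Now let $\rho_k:=\Lambda_k/|V_k|$, which is bounded by (a). From
$A_k=U_{k-1}V_{q(k)}^{N_k}$, together with (a), (b) and \eqref{eq:size},
\[
\rho_k\le\frac{\rho_{q(k)}}\ell+\frac C{|V_{q(k)}|}+C\eps_k .
\]
If $k$ is at distance at least $2d$ from the root, then $q^i(k)\ge d$ for all
$i\le d$. Iterating $d$ times gives
$\rho_k=O(\ell^{-d}+|V_d|^{-1}+\eps_d)$. The map $h_{V_k}$ has a fixed point in
$X$. This is a periodic point of $f$, and by (b) its exponent is at most
$\rho_k/\ell+C/|V_k|$. Now let $d\to\infty$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exist}, \ref{thm:unique} and
\ref{thm:tree}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
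Let $T_0$ consist of the empty sequence and all finite sequences whose length is
at most their first entry. This tree has unbounded height and no infinite
branch. So $T':=T\cup T_0$ has unbounded height, and $[T']=[T]$.

Enumerate all finite sequences computably as $s_0=\emptyset,s_1,s_2,\dots$, with
each sequence appearing after its initial segments. For $k\ge1$, let $q(k)$ be
the index of the parent of $s_k$ if $s_k\in T'$, and let $q(k)=0$ otherwise.
Vertices of the second kind have no children. Hence the branches of $q$ form a
space homeomorphic to $[T]$.

Apply \eqref{eq:words} in two ways:
\begin{itemize}
\item for $K(T)$, take $M_k=M(U_{k-1},k)$ from Lemma~\ref{lem:noacip}, and the
least $N_k$ satisfying \eqref{eq:size};
\item for $K'(T)$, take $M_k=0$, and the least $N_k$ satisfying \eqref{eq:size}
and \eqref{eq:fast}.
\end{itemize}
In both cases $U_k$ depends only on which of $s_1,\dots,s_k$ belong to $T$. So
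$K(T)$ and $K'(T)$ are continuous in $T$.

The set $\{(T,a):K(f_a)=K(T)\}$ has nonempty fibres, by Lemma~\ref{lem:low} and
fullness. It is also closed. Indeed, let $(T_n,a_n)$ belong to it and converge
to $(T,a)$. If the critical point of $f_a$ were periodic, then $f_{a_n}$ would
have an attracting cycle for large $n$, contrary to Lemma~\ref{lem:low}. So the
kneading sequences converge.

It follows that $a(T):=\min\{a:K(f_a)=K(T)\}$ is lower semicontinuous, and hence
Borel. For the logistic family the fibres are points by (K3), so $a(T)$ is
continuous. Define $a'(T)$ from $K'(T)$ in the same way.

Lemma~\ref{lem:low} gives mixing, and Proposition~\ref{prop:key} identifies the
indifferent measures with $[T]$. Proposition~\ref{prop:growth} gives
$a'(T)\in\NC_\omega$.

The map $f_{a(T)}$ satisfies \eqref{eq:slow} for every $k$. If it had an acip,
then by (M3) and the Ergodic Theorem $\frac1n\log|Df^n|$ would converge to a
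positive number on a set of positive Lebesgue measure. This is incompatible with
\eqref{eq:slow} for large $k$. So there is no acip, and $a(T)\in\NC$ by (M4).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exist} and \ref{thm:unique}]
The map $a\mapsto T_{K(f_a)}$ is Borel on $\NC$. By Theorem~\ref{thm:crit}, the
set
\[
\mathcal Z:=\{a\in\NC:\M_0(f_a)\ne\emptyset\}
\]
is analytic. By (M3), the set $\mathcal A$ of $a\in\NC$ with an acip is Borel.
Lemma~\ref{lem:eq} gives $\E_t\cap\NC=\mathcal Z$ for $t>1$, and
$\E_1\cap\NC=\mathcal Z\cup\mathcal A$. Both sets are analytic.

By Theorem~\ref{thm:tree} and Lemma~\ref{lem:eq}, for every $t\ge1$ the ergodic
equilibrium states at $a(T)$ are in bijection with $[T]$. Hence $a(T)\in\E_t$ if
and only if $[T]\ne\emptyset$, and $\E_t\cap\NC$ is complete analytic.

Given $n$, let $T^{(n)}$ be the tree obtained by attaching $n$ infinite rays and
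one copy of $T$ to a common root. There are exactly $n$ ergodic equilibrium
states at $a(T^{(n)})$ if and only if $[T]=\emptyset$. This proves
Theorem~\ref{thm:exist}.

The two sets in Theorem~\ref{thm:unique} are $\NC_\omega\setminus\mathcal Z$ and
$\NC_\omega\cap\mathcal Z$. The first is coanalytic and the second is analytic.
Both are complete, because $a'(T)\in\NC_\omega$ for all $T$, while
$a'(T)\in\mathcal Z$ if and only if $[T]\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
Take $\omega_n=n$ and a computable tree $T$. Then $K'(T)$ is computable. For
rational $a$, the critical orbit of $f_a$ can be computed exactly. By (K3),
comparing its itinerary with $K'(T)$ decides in finite time on which side of
$a'(T)$ the number $a$ lies, unless $a=a'(T)$. Running two such comparisons in
parallel, we compute $a'(T)$ by repeated trisection.

As usual, a measure is given by its integrals against a standard dense sequence
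of continuous functions. From these data we can approximate $\nu_b[u]$ from
below, since cylinders are effectively open. These numbers add up to $1$ over
the words $u$ of any given length, so they can be computed. By \eqref{eq:read},
$\nu_b$ therefore computes the branch $b$.

It remains to recall two classical facts, see \cite[Chapters II and III]{Sa}.
Every hyperarithmetic set is computable from the unique branch of some
computable tree. There is also a computable tree which has branches, but no
hyperarithmetic branch.
\end{proof}

\section{Concerning the Hypotheses of Theorems~\ref{thm:exist} and
\ref{thm:unique}}\label{sec:hypo}

{\bf The range of \boldmath$t$\unboldmath:}
A map in $\NC_\omega$ has an acip $\mu$, so
$P(\phi_t)\ge(1-t)\lambda(\mu)>0$ for $t<1$. By \cite[Theorem A]{PR}, applied to
the core, $\phi_t$ has exactly one equilibrium state for each $t\in[0,1)$. On
$\NC_\omega$ the problem therefore passes from trivial to non-Borel exactly at
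the phase transition.

{\bf The growth condition:}
If $\omega_n$ is exponential, then \eqref{eq:growth} is the Collet-Eckmann
condition. For transitive maps there is then a unique equilibrium state for $t$
near $1$, see \cite{BK,BT}. So subexponential growth of $\omega$ is needed.
Collet-Eckmann maps can still freeze at some larger value of $t$, see
\cite{CoR}. We make no claim about $\E_t$ outside $\NC$.

{\bf Small parameter intervals:}
In the logistic family, $\NC$ has zero Lebesgue measure \cite{AM}. Nevertheless,
$\E_t$ fails to be Borel in every renormalisation window. Indeed, the
renormalised maps over a suitable compact part of the window form a full family,
to which Theorem~\ref{thm:tree} applies. When all cycles are repelling, the
points which never enter the restrictive interval form a hyperbolic set of zero
Lebesgue measure, see \cite[Chapter III]{MS}. So the indifferent measures and
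acips of $f_a$ correspond to those of its renormalisation, and the reduction in
Section~\ref{sec:proofs} goes through.

{\bf Complex polynomials:}
Regard the logistic map $f=f_{a(T)}$ as acting on its Julia set. Exponents are
again nonnegative \cite{Pr}, and now $h_\mu(f)\le2\lambda(\mu)$. So for $t>2$
the ergodic equilibrium states are the indifferent measures.

The map $f:\mathbb C\setminus f^{-1}(I)\to\mathbb C\setminus I$ is a covering,
and its domain is a proper subset of its range. Hence it strictly expands the
hyperbolic metric of $\mathbb C\setminus I$. By recurrence and the Ergodic
Theorem, an ergodic measure with $\mu(I)=0$ has positive exponent. Thus the
complex plane contributes no new indifferent measures. For $t>2$, existence of
an equilibrium state is therefore not Borel in the complex quadratic family
either.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
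We write $\asymp$ for equality up to a factor depending only on $f$. A point
whose itinerary begins with $LL$ or $LRR$ lies to the left of $z$. In particular
$c_2<z$ and $c_3<z$.

{\bf The branches.}
The map $f_R^{-1}$ sends $(c,c_1)$ diffeomorphically onto the interior of $X$.
We have $B_0^\flat=RR$ and $B_1^\flat=RRL$. Since $c_2<z$, we get
$f_R^{-1}(Y)\subset(c,c_1)$. Since $c_3<z$, we get $f_L^{-1}(Y)\subset(c_2,c)$,
and hence $f_R^{-1}f_L^{-1}(Y)\subset(c,c_1)$. This proves the first assertion
for $B_0$ and $B_1$.

The map $h_*:=f_R^{-1}f_L^{-1}f_L^{-1}$ is a decreasing diffeomorphism from $Y$
into $(c,1)$. Note that $K=RLL\,W_1^\flat W_2^\flat\cdots$. Suppose that the
assertion is known for $V_j$, $j<k$, and let $r=r_k$. Each $W_i^\flat$ has an
even number of $R$s, so
\[
H_k:=h_*\circ h_{W_1}\circ\dots\circ h_{W_r}
\]
is a decreasing diffeomorphism on $Y$, with $H_k(\xi_r)=c_1$.

The itinerary of $\xi_r$ begins with $RRLRR$, so $f^2(\xi_r)<z$. As $f^2$ is
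increasing on $X$, the point $\xi_r$ lies to the left of $h_{B_0}(Y)$. Therefore
$H_k(h_{B_0}(Y))\subset(c,c_1)$. Since
$V_k^\flat=R\,RLL\,W_1^\flat\cdots W_r^\flat B_0^\flat$, we have
\begin{equation}\label{eq:hV}
h_{V_k}=f_R^{-1}\circ H_k\circ h_{B_0},
\end{equation}
and the assertion follows for $V_k$.

{\bf Part (a).}
The hyperbolic metric of $Y$ has density $|Y|/((y-z)(c_1-y))$, which is
$\asymp1$ on $X$. This gives the upper bound. As $f$ has negative Schwarzian
derivative, $h_W:Y\to h_W(Y)$ does not expand the respective hyperbolic metrics.
The inclusion $h_W(Y)\subset X\subset Y$ contracts them by a uniform factor.
This gives the lower bound. The chain rule also yields
\begin{equation}\label{eq:Sr}
|Df^{\tau_r}(c_1)|\asymp e^{S_r}\quad\text{for all }r\ge0 .
\end{equation}

{\bf Part (b).}
By the Koebe Lemma \cite[Chapter IV]{MS}, inverse branches defined on $Y$ have
uniformly bounded distortion on $X$. Let $y\in X$ and $w=h_{B_0}(y)$. Then
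$f^2(w)\ge c$ and $f^2(\xi_{r_k})<z$, so $|w-\xi_{r_k}|\asymp1$. By
\eqref{eq:Sr},
\[
|H_k(w)-c_1|\asymp|DH_k(w)|\asymp e^{-\Lambda_k}.
\]
Non-flatness gives $|Df(x)|\asymp|f(x)-c_1|^{1-1/\ell}$. Hence
\begin{equation}\label{eq:loss}
|Df(h_{V_k}(y))|\asymp e^{-(1-1/\ell)\Lambda_k}.
\end{equation}
Now \eqref{eq:hV} shows that $|Dh_{V_k}(y)|\asymp e^{-\Lambda_k/\ell}$.

{\bf Part (c).}
Write $D(n)=\log|Df^n(c_1)|$, and let $\tau_r\le n<\tau_{r+1}$. If $n=\tau_r$,
then $D(n)\ge S_r-C$ by \eqref{eq:Sr}. The same holds if $W_{r+1}=B_1$, because
$\xi_r$ then lies in the compact set $h_{B_1}(X)$, on which $Df^3$ does not
vanish.

Otherwise $W_{r+1}=V_k$ and $n=\tau_r+1+j$ with $0\le j\le\tau_{r_k}+1$. Let
$j'=\min\{j,\tau_{r_k}\}$. By \eqref{eq:hV}, both $f(\xi_r)$ and $c_1$ lie in
$H_k(X)$. The Koebe Lemma, applied to $H_k$ and to $f^{j'}\circ H_k$, gives
\[
|Df^{j'}(f(\xi_r))|\asymp|Df^{j'}(c_1)| .
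\]
If $j>j'$, the one remaining iterate takes place in $h_{B_0}(X)$, where
$|Df|\asymp1$. Combining this with \eqref{eq:Sr}, \eqref{eq:loss} and
$\Lambda_k\le S_r$, we obtain
\begin{equation}\label{eq:rec}
D(n)\ge S_r/\ell+D(j')-C,\qquad\text{where }j'<n .
\end{equation}

By (a), $S_r\to\infty$. So for every large $n$, either $D(n)\ge0$ or
$D(n)\ge D(j')$ for some $j'<n$. Hence $D$ is bounded below. Inserting this
bound into \eqref{eq:rec} proves (c).
\end{proof}

\end{document}
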